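\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\thalf}{\tfrac32}

\title[Degenerate Eisenstein series via the functional equation]
{Degenerate Eisenstein series for $Sp(4)$ via the functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

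\begin{abstract}
We give a short proof of the theorems of Hanzer and Mui\'c on the poles and
images of the Heisenberg and Siegel Eisenstein series of $Sp_4$ over $\Q$.
It covers all characters, all sections and all values of $s$, and it corrects
several cases of the original statements.
\end{abstract}

\maketitle

\section{Introduction}

Eisenstein series induced from a character of a maximal parabolic subgroup of a
symplectic group enter the doubling integrals \cite{GPSR} and the Siegel--Weil
formula \cite{KR}. In both settings one needs their poles and the
representations generated by their leading terms. In the right half-plane these
were found by Kudla and Rallis \cite{KR} for the Siegel parabolic, and by Hanzer
\cite{H1,H2} for all maximal parabolics. There are also newer methods for parts
of the problem. Hegde \cite{He} locates the poles of unramified series in the
right half-plane, and Grbac \cite{Gr} proves holomorphy results for $Sp_4$ using
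the Franke filtration.

For $Sp_4$, Hanzer and Mui\'c \cite{HM} treat all sections in both half-planes.
We know of no other treatment of this scope. The constant term contains three
nontrivial intertwining operators, and their proof follows each of them through
the composition series of generalized principal series. Most of the labour
concerns negative $s$ and the real place.

We avoid that case analysis as follows. For $s\ge0$, poles cancel for a single
reason: a rank one operator equals $-1$ at the trivial character. For $s<0$ we
do not examine the constant term at all. The functional equation moves the
question to $-s$, and only the long intertwining operator remains. The order of
the pole is then read off from one product of $L$-functions and a sum of local
orders (Proposition \ref{reflection}). At finite places the local orders come
from rank one. At the real place they come from an eigenvalue formula with a
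proof of a few lines. Known composition series are quoted only to identify
constituents and to know that they are nonzero; they are listed in (C1)--(C3)
below. No result on the poles of these Eisenstein series is assumed.

The tools are not new. The constant term method and the normalization are those
of Langlands and Shahidi, as in \cite{HM}. The value $-1$ is classical
\cite{KS}, and its use to pair terms goes back at least to Jacquet (see
\cite{He}). Lemma \ref{jantzen} is the usual property of a Jantzen filtration.
The light cone model is that of Howe and Tan \cite{HT}, recursions for
eigenvalues are the method of \cite{BOO}, and the symplectic Fourier transform
is used as an intertwining operator in \cite{KOP}. What we add is the way these
are combined.

Some statements of \cite{HM} cannot be proved as printed, and we prove corrected
ones. With the numbering of the arXiv version, the changes are these.
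\begin{itemize}
\item Theorem 4.3(1) omits the pole at $s=\thalf$ for $\chi=1$, and the
vanishing at $s=0$ for $\chi^2=1$.
\item In Theorem 4.4(2), places where $\chi_p$ has order two also produce poles.
In 4.4(5) the pole can be double (Remark \ref{double}). In 4.4(1) and (3) its
order is the multiplicity of a zero of an $L$-function.
\item In Theorems 3.7(7) and 4.4(5), a section without a pole generates the full
induced representation, with the Langlands quotient as a quotient. A section
with a pole generates a proper submodule.
\item The last assertion of Theorem 4.3(3), and the case of one place in
3.7(5), hold modulo residues. In 3.6(4), the places with $\chi_p=1$ must be
treated as in 3.6(1).
\end{itemize}

Section \ref{prelim} fixes notation and contains the arguments common to both
parabolics. Section \ref{heis} treats the Heisenberg parabolic, with Theorems
\ref{H+} and \ref{H-} as its main results. Section \ref{sieg} treats the Siegel
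parabolic, with Theorems \ref{S+} and \ref{S-}. These four theorems correspond
to Theorems 3.6, 3.7, 4.3 and 4.4 of \cite{HM}.

\section{Preliminaries}\label{prelim}

Let $G=Sp_4$, with standard Borel subgroup $B=TU$ and standard maximal compact
subgroup $K\subset G(\A)$. The letter $p$ denotes a place of $\Q$, possibly
$\infty$. Let $\nu$ be the absolute value and $\chi$ a unitary character of
$\Q^\times\backslash\A^\times$. All $L$-functions are completed. Thus the real
zeros of $L(t,\chi)$ lie in $(0,1)$, and its real poles are the simple poles at
$t=0,1$ for $\chi=1$. We work at the points $s=\pm\sigma$ with $\sigma\ge0$
real. This loses nothing, because $\mathrm{Im}\,s$ can be absorbed in $\chi$.

We write $\times,\rtimes$ for normalized induction and $L(\,\cdot\,;\,\cdot\,)$
for Langlands quotients, as in \cite{ST}. We write $\St$ for the Steinberg
representation of $GL_2(\Q_p)$, or the discrete series of weight two if
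$p=\infty$. Global modules are
$(\mathfrak g,K_\infty)\times G(\A_f)$-modules, $\langle v\rangle$ is the module
generated by $v$, and $\cA$ is the space of automorphic forms.

For the Heisenberg parabolic $P_1$ and the Siegel parabolic $P_2$ put
\[
I(s,\chi)=\chi\nu^s\rtimes 1_{SL_2}\qquad\text{and}\qquad
I(s,\chi)=\chi\nu^s1_{GL_2}\rtimes1,
\]
respectively. Restriction to $K$ identifies these spaces for different $s$. So a
vector $f$ extends to a flat section, whose Eisenstein series we denote by
$E(s,f)$, and an intertwining operator is a meromorphic family of matrices on
each $K$-isotypic space. We say that $F(s)$ has \emph{pole order} $k\in\Z$ at
$s_0$ if $(s-s_0)^kF(s)$ is holomorphic and nonzero there, and we call its value
the \emph{leading coefficient}. We write $V(f)\subset\cA$ for the module
generated by the leading coefficient of $E(s,f)$. This is the meaning of
``image'' when the pole order depends on $f$.

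\subsection{Rank one operators}
Let $\alpha$ be a simple root and $\Lambda$ a character of $T$ with
$\Lambda\circ\alpha^\vee=\mu\nu^t$, $\mu$ unitary. The standard operator
$\Ind_B^G\Lambda\to\Ind_B^G s_\alpha\Lambda$ is
\[
m(t,\mu)=r(t,\mu)\bigotimes_p n_p(t,\mu_p),\qquad
r(t,\mu)=\frac{L(t,\mu)}{\varepsilon(t,\mu)L(1+t,\mu)}
=\frac{L(1-t,\mu^{-1})}{L(1+t,\mu)}.
\]
The normalized operators $n_p$ are induced from $SL_2$ and have the following
standard properties \cite{Sh,KS}.
\begin{itemize}
\item[(A1)] They fix the spherical vector, satisfy the braid relations, and
satisfy $n_p(-t,\mu^{-1})n_p(t,\mu)=1$.
\item[(A2)] Their real poles are simple. They occur at $(t,\mu)=(-1,1)$ if
$p<\infty$, and at the negative integers $t$ with $\mu=\sgn^{t+1}$ if
$p=\infty$.
\item[(A3)] $n_p(0,1)=1$, and $T_+:=1\rtimes1$ is irreducible. If $\mu$ has order
two, then $\mu\rtimes1=T_+\oplus T_-$ with inequivalent irreducible summands,
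and $n_p(0,\mu)=\pm1$ on $T_\pm$. Otherwise $\mu\rtimes1$ is irreducible.
\item[(A4)] The image of $n_p(1,1)$ consists of the functions that are left
invariant under the $SL_2$ attached to $\alpha$. The residue of $n_p(t,1)$ at
$t=-1$ annihilates these functions.
\end{itemize}
Since $L(t,1)$ has a simple pole at $t=1$, we have $r(0,1)=-1$. By (A3),
\begin{equation}\label{minus}
m(0,1)=-1 .
\end{equation}

\subsection{The constant term}
We have $I(s,\chi)\subset\Ind_B^G\Lambda_s$, with $\Lambda_s$ as in the table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &P_1&P_2\\ \hline
\Lambda_s&\chi\nu^s\otimes\nu^{-1}&\chi\nu^{s-1/2}\otimes\chi\nu^{s+1/2}\\
(t_1,\mu_1)&(s+1,\chi)&(s+\half,\chi)\\
(t_2,\mu_2)&(s,\chi)&(2s,\chi^2)\\
(t_3,\mu_3)&(s-1,\chi)&(s-\half,\chi)\\
D(s,\chi)&L(s+2,\chi)&L(s+\thalf,\chi)L(2s+1,\chi^2)\\
e(s,\chi)&\varepsilon(s,\chi)\varepsilon(s+1,\chi)&\varepsilon(s+\half,\chi)
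\end{array}
\]
Apply the two simple reflections alternately, starting with the one that is not
in the Levi subgroup. This gives operators $m_j=m(t_j,\mu_j)$ for $j=1,2,3$,
with normalized local factors $n_j$. Put $M_j=m_j\cdots m_1$. The constant term
along $B$ is
\begin{equation}\label{const}
E_B(s,f)=f+M_1f+M_2f+M_3f .
\end{equation}
The Laurent coefficients of $E(s,f)$ are automorphic forms concentrated on $B$,
so each is determined by its constant term. Moreover
\begin{equation}\label{FE}
E(s,f)=E(-s,M_3(s)f).
\end{equation}
For these general facts see \cite[I.3, II.1, IV.1]{MW}.

The operator $N_p(s,\chi)=n_3n_2n_1$ maps $I_p(s,\chi)$ to $I_p(-s,\chi^{-1})$,
and $N_p(-s,\chi^{-1})N_p(s,\chi)=1$ by (A1). Multiplying the three factors $r$
gives
\begin{equation}\label{M3}
M_3(s)=\frac{D(-s,\chi^{-1})}{e(s,\chi)D(s,\chi)}\bigotimes_pN_p(s,\chi).
\end{equation}
If $\chi^2=1$, then $e(0,\chi)=1$. Indeed, a real character of conductor $q$ has
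root number $1$, so $\varepsilon(t,\chi)=q^{1/2-t}$.

\subsection{Local representations}
The first lemma uses the Langlands classification in the following form
\cite[IV.4, XI.2]{BW}. The kernel of the long intertwining operator on a
standard module is its only maximal submodule, and the image is the only
irreducible submodule of the target.

\begin{lem}\label{langlands}
Let $\sigma>0$. Then $N_p(s,\chi)$ is holomorphic at $\sigma$. Its image
$\cL_p(\sigma,\chi)$ is the Langlands quotient attached to the dominant conjugate
of $\Lambda_\sigma$. It is irreducible, except that for $P_2$, $\sigma=\half$
and $\chi_p$ of order two it is
$L(\chi_p\nu;T_+)\oplus L(\chi_p\nu;T_-)$. When it is irreducible, it is the only
irreducible submodule of $I_p(-\sigma,\chi^{-1})$, and the kernel
$\cJ_p(\sigma,\chi)$ is the only maximal submodule of $I_p(\sigma,\chi)$.
\end{lem}

\begin{proof}
All $t_j$ exceed $-1$, so (A2) gives holomorphy. Let $\Lambda'$ be the reflection
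of $\Lambda_\sigma$ in the simple root of the Levi subgroup. It is
$\chi\nu^\sigma\otimes\nu$ or $\chi\nu^{\sigma+1/2}\otimes\chi\nu^{\sigma-1/2}$.
By (A4), $n_p(1,1)$ maps $\Ind\Lambda'$ onto $I_p(\sigma,\chi)$. Hence $\cL_p$ is
the image of the normalized operator attached to $\Lambda'$ and the longest Weyl
element $-1$.

If $t_3\ge0$, then $\Lambda'$ is dominant. Otherwise the other simple reflection
makes it dominant, and the operator $n_p(t_3,\chi_p)$ of that reflection is
invertible. As $-1$ is central, (A1) shows that this step changes the long
operator only by isomorphisms. For dominant $\Lambda'$, the module
$\Ind\Lambda'$ is standard, or in the exceptional case is the sum of the two
standard modules $\chi_p\nu\rtimes T_\pm$. Finally, $I_p(\sigma,\chi)$ is a
quotient of the source of the long operator, and $I_p(-\sigma,\chi^{-1})$ is a
submodule of its target.
\end{proof}

Thus $\cL_p$ is $L(\chi_p\nu^\sigma,\nu;1)$ for $P_1$ and $\sigma\ge1$, and is
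$L(\chi_p\nu^{\sigma+1/2},\chi_p\nu^{\sigma-1/2};1)$ for $P_2$ and $\sigma>\half$.
For $\chi_p=1$ and $\sigma=2$ (for $P_1$) or $\sigma=\thalf$ (for $P_2$), the
space $I_p(-\sigma,1)$ contains the constant functions, so $\cL_p$ is the space
of constants.

We quote the following composition series from \cite[\S5]{ST} for $p<\infty$ and
from \cite[Theorems 10.7, 11.1, 11.2]{Mu} for $p=\infty$.
\begin{itemize}
\item[(C1)] $\nu^0\rtimes1_{SL_2}=L(\nu;1\rtimes1)\oplus L(\nu^{1/2}\St;1)$.
\item[(C2)] Let $\sigma=2$ and $\chi_p=1$, or let $p=\infty$,
$\sigma\in\Z_{\ge2}$ and $\chi_\infty=\sgn^\sigma$. Then
$\chi_p\nu^\sigma\rtimes1_{SL_2}$ has one constituent besides $\cL_p$. It is
$L(\delta;1)$, where $\delta$ is the essentially square integrable submodule of
$\chi_p\nu^\sigma\times\nu$. For $\sigma=2$ this is $\nu^{3/2}\St$.
\item[(C3)] Besides those of $\cL_p$, the module $\chi_p\nu^{1/2}1_{GL_2}\rtimes1$
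has the one constituent $L(\chi_p\nu^{1/2}\St;1)$ if $\chi_p$ has order two. If
$\chi_p=1$, it has instead one tempered constituent, or two if $p=\infty$. For
$p<\infty$, the constituents of $\nu^{3/2}1_{GL_2}\rtimes1$ are the trivial
representation and $L(\nu^2;\St_{SL_2})$.
\end{itemize}

Now let $\sigma>0$ and $0\ne f\in I_p(-\sigma,\chi)$. Let $k(f)$ be the pole order
of $N_p(s,\chi)f$ at $-\sigma$, and let $f^\sharp\in I_p(\sigma,\chi^{-1})$ be the
leading coefficient. Whenever we work at $s=-\sigma$, the symbols $\cL_p$ and
$\cJ_p$ refer to $(\sigma,\chi^{-1})$. So $\cL_p\subset I_p(-\sigma,\chi)$ and
$\cJ_p\subset I_p(\sigma,\chi^{-1})$.

\begin{lem}\label{jantzen}
Assume that $N_p(s,\chi)$ has at most a simple pole at $-\sigma$, or that it is
diagonal. By this we mean that on each summand of a fixed decomposition it is a
scalar function times a fixed invertible operator. Then $k(f)\ge0$, and:
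\begin{enumerate}
\item $k(f)=0$ if and only if $f\in\cL_p$. In that case
$N_p(\sigma,\chi^{-1})f^\sharp=f$, so $f^\sharp$ generates
$I_p(\sigma,\chi^{-1})$ if $\cL_p$ is irreducible.
\item The vectors $f^\sharp$ with $k(f)>0$ span $\cJ_p$.
\end{enumerate}
In particular, if there is no pole, then
$I_p(\sigma,\chi^{-1})\cong I_p(-\sigma,\chi)=\cL_p$.
\end{lem}

\begin{proof}
The inverse $N_p(-s,\chi^{-1})$ is holomorphic at $s=-\sigma$. Hence $k(f)\ge0$,
and $N_p(\sigma,\chi^{-1})f^\sharp$ equals $f$ if $k(f)=0$ and $0$ if $k(f)>0$.
This gives one direction of each claim. The converses are immediate in the
diagonal case. For a simple pole, put $x=s+\sigma$ and expand the operator as
$A_{-1}/x+A_0+\cdots$ and its inverse as $C_0+C_1x+\cdots$. Then $A_{-1}C_0=0$
and $A_0C_0+A_{-1}C_1=1$. So $A_{-1}$ kills $\cL_p=\mathrm{im}\,C_0$, and its
image contains $\cJ_p=\ker C_0$.
\end{proof}

Lemmas \ref{Hloc} and \ref{Sloc} will show that the assumption always holds.

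\subsection{Reduction to the right half-plane}
Suppose that the series have at most simple poles at $\sigma\ge0$. Write
\[
E(s,f)=\frac{R(f)}{s-\sigma}+E_0(f)+O(s-\sigma),\qquad
\cR(\sigma,\chi)=\mathrm{im}\,R .
\]

\begin{lem}\label{inj}
The maps $R:I(\sigma,\chi)\to\cA$ and $E_0:I(\sigma,\chi)\to\cA/\cR$ are
homomorphisms. The second is injective unless $\sigma=0$ and $\chi^2=1$. In that
case, if $\cR=0$ and $M_3$ is holomorphic at $0$, its kernel is the
$(-1)$-eigenspace of $M_3(0)$.
\end{lem}

\begin{proof}
If a holomorphic section $h$ has value $h_0$ and derivative $h_1$ at $\sigma$,
then
\begin{equation}\label{laurent}
E(s,h)=\frac{R(h_0)}{s-\sigma}+E_0(h_0)+R(h_1)+O(s-\sigma).
\end{equation}
Translates of flat sections are holomorphic sections, so the first claim
follows.

Decompose constant terms into generalized eigenspaces for the left action of
$T(\A)$. On the centre of the Levi subgroup, the four exponents in \eqref{const}
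have absolute values $\nu^{d\sigma},\nu^{-1},\nu^{-1},\nu^{-d\sigma}$, where
$d=1$ for $P_1$ and $d=2$ for $P_2$. So $\Lambda_\sigma$ occurs only in the first
term, unless $\sigma=0$ and $\chi^2=1$. Its component is then $f$ for $E_0(f)$,
and $0$ for any residue. This proves injectivity. In the excluded case its
component is $f+M_3(0)f$, and $E_0(f)=E_0(M_3(0)f)$ by \eqref{FE}.
\end{proof}

\begin{prop}\label{reflection}
Let $\sigma>0$. Assume that the series for $I(\sigma,\chi^{-1})$ have at most
simple poles, and that $R$ vanishes on the kernel of
$\bigotimes N_p(\sigma,\chi^{-1})$. Put $\cR=\cR(\sigma,\chi^{-1})$. Let $z\in\Z$
be the order of vanishing of $D(s,\chi)$ at $-\sigma$. For
$0\ne f=\bigotimes f_p\in I(-\sigma,\chi)$ put
\[
f^\sharp=\bigotimes f_p^\sharp,\qquad S=\{p:k(f_p)>0\},\qquad
\kappa=z+\sum_pk(f_p).
\]
\begin{enumerate}
\item If $R(f^\sharp)\ne0$, which forces $S=\emptyset$, then $E(s,f)$ has pole
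order $\kappa+1$ at $-\sigma$, and $V(f)=\langle R(f^\sharp)\rangle\subset\cR$.
\item Otherwise the pole order is $\kappa$, and the image of $V(f)$ in $\cA/\cR$
is isomorphic to $\bigotimes\langle f_p^\sharp\rangle$. If $\cR=0$ or $|S|\ge2$,
then so is $V(f)$ itself.
\item If $\cR=0$ and no $N_p$ has a pole at $-\sigma$, then
$f\mapsto(s+\sigma)^zE(s,f)|_{s=-\sigma}$ embeds $I(-\sigma,\chi)$ in $\cA$.
\end{enumerate}
\end{prop}

\begin{proof}
The numerator in \eqref{M3} is finite and nonzero at $s=-\sigma$, because its
$L$-functions are evaluated to the right of $1$. Hence
$M_3(s)f=(s+\sigma)^{-\kappa}h(-s)$, where $h$ is a pure tensor of sections that
are holomorphic at $\sigma$, and $h(\sigma)$ is a nonzero multiple of $f^\sharp$.
By \eqref{FE},
\[
E(s,f)=(s+\sigma)^{-\kappa}E(-s,h).
\]
Now \eqref{laurent} and Lemma \ref{inj} give everything except the case
$|S|\ge2$ of (2). In that case, every translate of $h$ is a sum of pure tensors
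whose value at $\sigma$ has factors in $\cJ_p$ at two places. By the product
rule, each term of the derivative keeps at least one such factor. So $R$ kills
both the value and the derivative in \eqref{laurent}. Thus $E_0$ is a
homomorphism from $\langle f^\sharp\rangle$ to $\cA$ itself, with image $V(f)$.
\end{proof}

\section{The Heisenberg parabolic}\label{heis}

Up to $\varepsilon$-factors, the scalars in $M_1,M_2,M_3$ are
\begin{equation}\label{Hscal}
\frac{L(s+1,\chi)}{L(s+2,\chi)},\qquad\frac{L(s,\chi)}{L(s+2,\chi)},\qquad
\frac{L(s-1,\chi)}{L(s+2,\chi)} .
\end{equation}

\subsection{Local intertwining operators}
At the real place we put $\rho=2$ in this section and $\rho=\thalf$ in the next,
and
\[
g_a(s)=\Gamma\Bigl(\frac{\rho+a-s}2\Bigr)\Big/
\Gamma\Bigl(\frac{\rho+a+s}2\Bigr).
\]

\begin{lem}\label{Hloc}
Let $\sigma>0$. Then $N_p(s,\chi)$ has a pole at $-\sigma$ exactly in the cases
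listed in \textup{(C2)}. The pole is simple, and $\cL_p$ is then finite
dimensional.
\end{lem}

\begin{proof}
Let $p<\infty$. By (A2), a pole requires $\chi_p=1$, and it comes from $n_1$ at
$\sigma=2$ or from $n_2$ at $\sigma=1$. At $\sigma=1$ we have $n_1=1+O(s+1)$ by
(A3), and the residue of $n_2$ kills $I_p(-1,1)$ by (A4). So there is no pole. At
$\sigma=2$ there is one, since $\cL_p$ is the space of constants and is not all
of $I_p(-2,1)$.

Let $p=\infty$. By (A2) we may assume $\chi_\infty=\sgn^\epsilon$ with
$\epsilon\in\{0,1\}$. Then $I_\infty(s,\chi)$ consists of the $K_\infty$-finite
functions on $\R^4\setminus0$ that are homogeneous of degree $-s-2$ and have
parity $\epsilon$. It is the sum of the spaces $H_a$, $a\equiv\epsilon\pmod2$, of
functions $h(x)|x|^{-a-s-2}$ with $h$ a harmonic form of degree $a$. For $0<s<1$,
the Euclidean Fourier transform of such a function is
\[
i^{-a}\pi^s g_a(s)\,h(x)|x|^{-a+s-2}
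\]
by Bochner's formula \cite[IV, Theorem 4.1]{SW}. The symplectic Fourier transform
differs from this by a fixed orthogonal substitution, and it commutes with
$G(\R)$. For $0<s<1$ the operator $N_\infty(s)$ is invertible by (A2), so
$I_\infty(s,\chi)$ is irreducible by Lemma \ref{langlands}. Hence the two
intertwining operators are proportional. By continuation, $N_\infty(s)$ acts on
$H_a$ as $\gamma(s)g_a(s)$ times a fixed invertible operator, with $\gamma$
meromorphic and independent of $a$.

The pole order on $H_a$ at $-\sigma$ equals the order of vanishing on $H_a$ at
$\sigma$. The least of these orders is $0$, because $N_\infty(\sigma)$ is finite
and nonzero; this fixes the order of $\gamma$. Now $g_a$ has a simple pole at
$\sigma$ if $\sigma-2-a\in2\Z_{\ge0}$, and is finite and nonzero otherwise. So a
pole at $-\sigma$ occurs exactly when $\sigma-2\in\epsilon+2\Z_{\ge0}$. It is then
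simple on $H_a$ for $a>\sigma-2$, and absent for $a\le\sigma-2$.
\end{proof}

For $\chi_p$ of order two put $\Pi_p^\pm=L(\nu;T_\pm)$. For $\chi_p=1$ put
$\Pi_p^+=L(\nu;1\rtimes1)$ and $\Pi_p^-=L(\nu^{1/2}\St;1)$.

\begin{lem}\label{Hzero}
$N_p(s,\chi)$ is holomorphic at $0$. If $\chi_p^2=1$, then
$I_p(0,\chi)=\Pi_p^+\oplus\Pi_p^-$, and $N_p(0,\chi)=\pm1$ on $\Pi_p^\pm$.
\end{lem}

\begin{proof}
If $\chi_p\ne1$, all $n_j$ are invertible at $0$. The proof of Lemma
\ref{langlands} then applies, and gives the decomposition when $\chi_p$ has order
two. In that case $N_p(0)=n_1^{-1}n_2n_1$. The map $n_1$ embeds $L(\nu;T_\pm)$ in
$\nu^{-1}\rtimes T_\pm$, where $n_2=\pm1$.

Let $\chi_p=1$. Then $n_3(s)=n_1(-s)^{-1}$ has a simple pole at $0$, and
$n_2(s)=1+O(s)$. So $n_2(s)n_1(s)=n_1(-s)+O(s)$, and $N_p$ is holomorphic. If
$n_1(0)f=0$, then $n_2(s)n_1(s)f=-n_1(-s)f+O(s^2)$, so $N_p(0)f=-f$. By (A4),
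$n_1(0)$ takes values in $\nu^{-1/2}1_{GL_2}\rtimes1$. By Lemma \ref{langlands}
for $P_2$, the only irreducible submodule of that space is $\Pi_p^+$, and it is
spherical. So in (C1) the summand $\Pi_p^-$ is killed by $n_1(0)$ and has sign
$-1$, while $\Pi_p^+$ has sign $+1$ by (A1).
\end{proof}

\subsection{Poles and images}

\begin{thm}\label{H+}
Let $s=\sigma\ge0$.
\begin{enumerate}
\item The only pole is at $\sigma=2$ for $\chi=1$. It is simple, and the residues
are the constant functions.
\item Let $\sigma=0$ and $\chi^2=1$. Then $I(0,\chi)$ is the direct sum, over
finite sets $S$ of places, of the irreducible modules
$\Pi_S=\bigotimes_{p\in S}\Pi_p^-\otimes\bigotimes_{p\notin S}\Pi_p^+$. The map
$E(0,\cdot)$ is injective on the sum of those with $|S|$ even, and it kills the
others.
\item In all other cases $E(\sigma,\cdot)$ embeds $I(\sigma,\chi)$ in $\cA$. This
module is irreducible for $0<\sigma<2$.
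\end{enumerate}
\end{thm}

\begin{proof}
The local operators in \eqref{const} are holomorphic at $\sigma$, by (A2) and
Lemma \ref{Hzero}. By \eqref{Hscal}, poles occur only for $\chi=1$, and they are
simple: $M_1,M_2$ at $0$, then $M_2,M_3$ at $1$, and $M_3$ at $2$. By
\eqref{minus}, $M_1+M_2=(1+m_2)M_1$ is holomorphic at $0$, and
$M_2+M_3=(1+m_3)M_2$ is holomorphic at $1$. At $2$, the constant term of $R(f)$
is a nonzero multiple of $\bigl(\bigotimes N_p(2,1)\bigr)f$, and these vectors
are the constant functions. This proves (1).

In (2), the scalar in \eqref{M3} is $1$ at $s=0$. So $M_3(0)=(-1)^{|S|}$ on
$\Pi_S$, by Lemma \ref{Hzero}. Now Lemma \ref{inj} gives (2) and the embedding in
(3). Irreducibility follows from Lemmas \ref{Hloc}, \ref{jantzen} and
\ref{langlands}.
\end{proof}

\begin{thm}\label{H-}
Let $s=-\sigma<0$. In \textup{(2)} and \textup{(3)}, let $0\ne f=\bigotimes f_p$.
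\begin{enumerate}
\item Suppose that $\sigma\ne2$ and that \textup{(3)} does not apply. Then
$I(-\sigma,\chi)$ is irreducible, all $E(s,f)$ with $f\ne0$ have the same pole
order $z$, and the leading coefficient embeds $I(-\sigma,\chi)$ in $\cA$. For
$1<\sigma<2$, $z$ is the multiplicity of $2-\sigma$ as a zero of $L(\cdot,\chi)$.
For $\sigma=1$ and $\chi=1$ we have $z=-1$, so $E(-1,\cdot)=0$. Otherwise $z=0$.
\item Let $\sigma=2$, and let $S$ be the set of places where $\chi_p=1$ and $f_p$
is not constant. If $\chi=1$ and $S=\emptyset$, then $E(-2,f)$ is a nonzero
constant. Otherwise the pole order is $|S|-1$ for $\chi=1$ and $|S|$ for
$\chi\ne1$, and
\[
V(f)\cong\bigotimes_{p\in S}L(\nu^{3/2}\St;1)\otimes
\bigotimes_{p\notin S}I_p(2,\chi^{-1}),
\]
modulo constants if $\chi=1$ and $|S|=1$. Here $I_p(2,\chi^{-1})$ has length two
if $\chi_p=1$, and is irreducible otherwise.
\item Let $\sigma>2$ be an integer and $\chi_\infty=\sgn^\sigma$. If
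$f_\infty\in\cL_\infty$, the pole order is $0$ and
$V(f)\cong I(\sigma,\chi^{-1})$. Otherwise the pole is simple, and $V(f)$ is the
irreducible module $L(\delta;1)\otimes\bigotimes_{p<\infty}I_p(\sigma,\chi^{-1})$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{reflection} applies, by Theorem \ref{H+} and its proof, with $z$
the order of $L(\cdot,\chi)$ at $2-\sigma$. Its case (1) occurs exactly for
$\sigma=2$, $\chi=1$ and $S=\emptyset$, where $z=-1$. By Lemmas \ref{Hloc} and
\ref{jantzen}, either $f_p\in\cL_p$, $k(f_p)=0$ and
$\langle f_p^\sharp\rangle=I_p(\sigma,\chi^{-1})$, or else $k(f_p)=1$ and
$f_p^\sharp\in\cJ_p$. In the second case $\cJ_p=L(\delta;1)$ by (C2).
\end{proof}

\section{The Siegel case}\label{sieg}

Up to $\varepsilon$-factors, the scalars in $M_1,M_2,M_3$ are now
\begin{equation}\label{Sscal}
\frac{L(s+\half,\chi)}{L(s+\thalf,\chi)},\qquad
\frac{L(s+\half,\chi)L(2s,\chi^2)}{D(s,\chi)},\qquad
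\frac{L(s-\half,\chi)L(2s,\chi^2)}{D(s,\chi)} .
\end{equation}

\subsection{Local intertwining operators}
Let $\chi_\infty=\sgn^\epsilon$. The group $G(\R)$ acts on the five-dimensional
summand of $\bigwedge^2\R^4$ through $SO(3,2)$. It preserves a form
$Q=u\bar u+x^2-w\bar w$ with $u,w$ complex and $x$ real, and $K_\infty$ acts
through $SO(3)\times SO(2)$. The group $P_2$ stabilizes an isotropic line, and
acts on it by $\det^{\pm1}$. So $I_\infty(s,\chi)$ consists of the
$K_\infty$-finite functions on the punctured cone $Q=0$ that are homogeneous of
degree $-s-\rho$ and have parity $\epsilon$. Restriction to $S^2\times S^1$ shows
that it is the sum of the inequivalent $K_\infty$-types
\[
\tau_{a,b},\qquad a\equiv b\equiv\epsilon\pmod2,\quad a+b\ge0 .
\]
Here $\tau_{a,b}$ is the product of the harmonics of degree $(a+b)/2$ on $S^2$
with the character of weight $(a-b)/2$ of $S^1$. Below, $[\,\cdot\,]$ is $1$ or
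$0$ according as the enclosed condition holds or fails.

\begin{lem}\label{Sloc}
Let $\sigma>0$. For $p<\infty$, $N_p(s,\chi)$ has a pole at $-\sigma$ exactly when
$\sigma=\half$ and $\chi_p^2=1$, or $\sigma=\thalf$ and $\chi_p=1$. These poles
are simple. For $p=\infty$, there is a pole exactly when
$\chi_\infty=\sgn^\epsilon$ and $n=\sigma-\thalf$ is an integer. The operator is
then diagonal, and its pole order on $\tau_{a,b}$ is
\[
\begin{cases}
[a>n]+[b>n]&\text{if $n\equiv\epsilon\pmod2$ and $n\ge0$},\\
[a>0\text{ and }b>0]&\text{if $n=-1$ and $\epsilon=1$},\\
[\min(a,b)\le-n-3]&\text{if $n\not\equiv\epsilon\pmod2$}.
\end{cases}
\]
\end{lem}

\begin{proof}
By (A2), there are no poles outside the listed cases. Let $p<\infty$. Only one
$n_j$ has a pole, unless $\sigma=\half$ and $\chi_p=1$, when $n_2$ and $n_3$ both
do. But then $n_2n_1$ is holomorphic on $I_p$ by (A3) and (A4), as in Lemma
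\ref{Hloc}. So the poles are at most simple. They do occur, since $\cJ_p\ne0$ by
(C3).

Let $p=\infty$. The type $\tau_{a,b}$ contains the flat section
\[
F_{a,b}=u^{(a+b)/2}\,w^{-(s+\rho+b)/2}\,\bar w^{-(s+\rho+a)/2},
\]
where $w^\alpha\bar w^\beta$ means $|w|^{\alpha+\beta}(w/|w|)^{\alpha-\beta}$. The
linear vector fields $X=u\partial_{\bar w}+w\partial_{\bar u}$ and
$Y=u\partial_w+\bar w\partial_{\bar u}$ kill $Q$, so they lie in the complexified
Lie algebra. Differentiation gives
\[
XF_{a,b}=-\half(s+\rho+a)F_{a+2,b},\qquad YF_{a,b}=-\half(s+\rho+b)F_{a,b+2}.
\]
Let $\lambda_{a,b}(s)$ be the scalar by which $N_\infty(s)$ acts on $\tau_{a,b}$.
Since $N_\infty(s)$ commutes with $X$,
\[
\frac{\lambda_{a+2,b}}{\lambda_{a,b}}=\frac{\rho+a-s}{\rho+a+s}
=\frac{g_{a+2}}{g_a},
\]
and $Y$ gives the same relation in $b$. These moves connect all the types. Hence
\begin{equation}\label{eigen}
\lambda_{a,b}(s)=\gamma(s)g_a(s)g_b(s),
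\end{equation}
with $\gamma$ independent of $a$ and $b$.

As in Lemma \ref{Hloc}, we need the orders of vanishing at $\sigma$, and the least
of them is $0$. Formally $g_a(\sigma)=\Gamma(\frac{a-n}2)/\Gamma(\frac{a+n+3}2)$.
If $n\equiv\epsilon$, then $g_a$ has a simple pole for $a\le n$, and is finite and
nonzero otherwise. Both $a\le n$ and $b\le n$ can hold when $n\ge0$, but only one
can hold when $n=-1$. If $n\not\equiv\epsilon$, then $g_a$ has a simple zero for
$a\le-n-3$, and is finite and nonzero otherwise. This cannot happen for both $a$
and $b$. The three formulas follow.
\end{proof}

\subsection{Poles and images}
Let $\chi^2=1$. For a finite set $\Sigma$ of places at which $\chi_p\ne1$, put
\[
\Theta_\Sigma=\bigotimes_{p\in\Sigma}L(\chi_p\nu;T_-)\otimes
\bigotimes_{p\notin\Sigma}L(\chi_p\nu;T_+).
\]
By Lemma \ref{langlands}, the image of $N=\bigotimes N_p(\half,\chi)$ is the
direct sum of the $\Theta_\Sigma$. Write it as
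$\Theta^{\rm even}\oplus\Theta^{\rm odd}$ according to the parity of $|\Sigma|$.
For $\chi=1$ it is just the spherical module $\Theta_\emptyset$.

\begin{thm}\label{S+}
Let $s=\sigma\ge0$. All poles are simple, and they are those in \textup{(1)} and
\textup{(2)}. At a pole, $E_0$ embeds $I(\sigma,\chi)$ in $\cA/\cR$.
\begin{enumerate}
\item For $\sigma=\thalf$ and $\chi=1$, the residues are the constant functions.
\item For $\sigma=\half$ and $\chi^2=1$, $R(f)=0$ if and only if
$Nf\in\Theta^{\rm odd}$. Hence $\cR\cong\Theta^{\rm even}$.
\item For $\sigma=0$ and $\chi^2=1$, $E(0,\cdot)=0$, and the derivative
$E'(0,\cdot)$ embeds $I(0,\chi)$ in $\cA$.
\item In all other cases $E(\sigma,\cdot)$ embeds $I(\sigma,\chi)$ in $\cA$.
\end{enumerate}
\end{thm}

\begin{proof}
The local operators in \eqref{const} are holomorphic at $\sigma$, by (A2). The
scalars \eqref{Sscal} have poles only in cases (1) and (2); note that
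$L(2s,\chi^2)/L(2s+1,\chi^2)$ is regular at $0$. In case (1) only $M_3$ has a
pole, and we argue as in Theorem \ref{H+}(1).

In case (2), let first $\chi\ne1$. Then $M_1$ is holomorphic and $M_2$ has a
simple pole. Since $r(0,\chi)=1$, the operator $m_3$ is an involution at
$s=\half$, and it acts on $\Theta_\Sigma$ by $(-1)^{|\Sigma|}$, by (A3). The
constant term of $R(f)$ is $(1+m_3)\operatorname{Res}M_2f$, which is a nonzero
multiple of $(1+m_3)Nf$. This is the claim.

Now let $\chi=1$, and write $E_B=f+M_1f+(1+m_3)m_2M_1f$. Both $M_1$ and $m_2$
have simple poles, and $1+m_3$ vanishes at $\half$ by \eqref{minus}. So the pole
is at most simple, and $R(f)=0$ if $\operatorname{Res}M_1f=0$. The converse holds
because the exponent $1\otimes\nu^{-1}$ of $M_1f$ differs from the exponent
$\nu^{-1}\otimes1$ of the last term. It remains to see that each local $n_1$ has
kernel $\cJ_p$ on $I_p(\half,1)$. Its image is nonzero by (A1), and by (A4) it
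lies in the semisimple module $\nu^0\rtimes1_{SL_2}$. As $\cJ_p$ is the only
maximal submodule of $I_p(\half,1)$, it is the kernel.

Lemma \ref{inj} now gives (4) and the assertion about $E_0$. In case (3),
$n_2=1$ and $n_3=n_1^{-1}$ at $s=0$, so $N_p(0)=1$. The function $D$ has a simple
pole at $0$, so \eqref{M3} gives $M_3(0)=-1$. Hence $E(0,\cdot)=0$ by Lemma
\ref{inj}, and $E'(0,\cdot)$ is a homomorphism. At $tk$, with $t=(a_1,a_2)\in
T(\A)$ and $k\in K$, the $\Lambda_0$-component of its constant term has the
logarithmic part $2\log|a_1a_2|\,f(tk)$. So it is injective.
\end{proof}

\begin{thm}\label{S-}
Let $s=-\sigma<0$. In \textup{(2)--(4)}, let $0\ne f=\bigotimes f_p$ and
$S=\{p:f_p\notin\cL_p\}$.
\begin{enumerate}
\item Suppose that $\sigma\notin\half+\Z$, or that $\sigma>\thalf$ and
$\chi_\infty^2\ne1$. Then $I(-\sigma,\chi)$ is irreducible, all $E(s,f)$ with
$f\ne0$ have the same pole order $z$, and the leading coefficient embeds
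$I(-\sigma,\chi)$ in $\cA$. Here $z$ is the multiplicity of $-\sigma$ as a zero of
$L(2s+1,\chi^2)$ if $\sigma<\half$, and of $L(s+\thalf,\chi)$ if
$\half<\sigma<\thalf$. For $\sigma>\thalf$ it is $0$.
\item Let $\sigma=\half$, so that $\chi_p^2=1$ for $p\in S$. The pole order is
$|S|-[\chi=1]-[\chi^2=1]$, with one exception. If $\chi^2=1$, $S=\emptyset$ and
$f\notin\Theta^{\rm odd}$, it is greater by one, and
$V(f)\subset\cR\cong\Theta^{\rm even}$.
\item Let $\sigma=\thalf$, so that $\chi_p=1$ for finite $p\in S$. The pole order
is $|S\setminus\{\infty\}|+k(f_\infty)-[\chi=1]$, with one exception. If $\chi=1$
and $S=\emptyset$, then $E(-\thalf,f)$ is a nonzero constant.
\item Let $\sigma>\thalf$, $\sigma\in\half+\Z$ and $\chi_\infty^2=1$. The pole
order is $k(f_\infty)$. It is $0$ exactly when $f_\infty\in\cL_\infty$.
\end{enumerate}
The number $k(f_\infty)\le2$ is given by Lemma \ref{Sloc}. In
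\textup{(2)--(4)}, apart from the two exceptions, we have
$V(f)\cong\bigotimes\langle f_p^\sharp\rangle$, modulo $\cR$ if $|S|\le1$. The
factors are as follows.
\begin{itemize}
\item For $p\notin S$ the factor is $I_p(\sigma,\chi^{-1})$, unless
$\sigma=\half$ and $\chi_p$ has order two. In that case it is a submodule that
maps onto $\langle f_p\rangle\subset L(\chi_p\nu;T_+)\oplus L(\chi_p\nu;T_-)$.
\item For finite $p\in S$ it is the irreducible module $\cJ_p$. This is
$L(\nu^2;\St_{SL_2})$ for $\sigma=\thalf$. For $\sigma=\half$ it is tempered if
$\chi_p=1$, and is $L(\chi_p\nu^{1/2}\St;1)$ otherwise.
\item For $p=\infty\in S$ it lies in $\cJ_\infty$, and these factors span
$\cJ_\infty$ as $f_\infty$ varies. For $\sigma>\half$, $\cJ_\infty$ is the only
maximal submodule of $I_\infty(\sigma,\chi)$. For $\sigma=\half$ it is described
by \textup{(C3)}.
\end{itemize}
\end{thm}

\begin{proof}
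Proposition \ref{reflection} applies, by Theorem \ref{S+} and its proof. The order
$z$ of $L(s+\thalf,\chi)L(2s+1,\chi^2)$ at $-\sigma$ is $-[\chi=1]-[\chi^2=1]$ for
$\sigma=\half$, and $-[\chi=1]$ for $\sigma=\thalf$. Elsewhere it is as stated in
(1). If $S=\emptyset$, then
$\bigl(\bigotimes N_p(\sigma,\chi^{-1})\bigr)f^\sharp=f$. So Theorem \ref{S+}
shows that $R(f^\sharp)\ne0$ precisely in the two exceptions. The numbers $k(f_p)$
come from Lemma \ref{Sloc}. The modules $\langle f_p^\sharp\rangle$ and the
irreducibility in (1) come from Lemmas \ref{jantzen} and \ref{langlands} and from
(C3).
\end{proof}

If $\chi$ has finite order, then $\chi_p=1$ for infinitely many $p$. Poles of
every order therefore occur at $s=-2$ for $P_1$, and at $s=-\half$ and
$s=-\thalf$ for $P_2$.

\begin{rem}\label{double}
Here is an explicit double pole. Let $\chi=1$, let $f$ be spherical at all finite
places, and let $f_\infty\in\tau_{4,4}$. Since $\lambda_{0,0}=1$, formula
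\eqref{eigen} gives
\[
\lambda_{4,4}(s)=\left(\frac{(3-2s)(7-2s)}{(3+2s)(7+2s)}\right)^2 .
\]
So $E(s,f)$ has a double pole at $s=-\frac72$. It matches the trivial zeros that
$\zeta(s+\thalf)$ and $\zeta(2s+1)$ both have at this point.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc.,
2000.

\bibitem{BOO} T.~Branson, G.~\'Olafsson and B.~\O rsted, \emph{Spectrum generating
operators and intertwining operators for representations induced from a maximal
parabolic subgroup}, J. Funct. Anal. 135 (1996), 163--205.

\bibitem{GPSR} S.~Gelbart, I.~Piatetski-Shapiro and S.~Rallis, \emph{Explicit
constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254,
Springer, 1987.

\bibitem{Gr} N.~Grbac, \emph{Degenerate Eisenstein series on the symplectic group
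of rank two revisited by a new method for proving holomorphy}, Glas. Mat. 60
(2025), 197--206.

\bibitem{H1} M.~Hanzer, \emph{Degenerate Eisenstein series for symplectic groups},
Glas. Mat. 50 (2015), 289--332.

\bibitem{H2} M.~Hanzer, \emph{Non-Siegel Eisenstein series for symplectic groups},
Manuscripta Math. 155 (2018).

\bibitem{HM} M.~Hanzer and G.~Mui\'c, \emph{Degenerate Eisenstein series for
$Sp(4)$}, arXiv:1305.0097.

\bibitem{He} D.~G.~Hegde, \emph{Poles of unramified degenerate Eisenstein series},
arXiv:2401.13093.

\bibitem{HT} R.~Howe and E.-C.~Tan, \emph{Homogeneous functions on light cones:
the infinitesimal structure of some degenerate principal series representations},
Bull. Amer. Math. Soc. 28 (1993), 1--74.

\bibitem{KS} C.~D.~Keys and F.~Shahidi, \emph{Artin $L$-functions and
normalization of intertwining operators}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988),
67--89.

\bibitem{KOP} T.~Kobayashi, B.~\O rsted and M.~Pevzner, \emph{Geometric analysis on
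small unitary representations of $GL(N,\R)$}, J. Funct. Anal. 260 (2011),
1682--1720.

\bibitem{KR} S.~Kudla and S.~Rallis, \emph{A regularized Siegel--Weil formula: the
first term identity}, Ann. of Math. 140 (1994), 1--80.

\bibitem{MW} C.~M\oe glin and J.-L.~Waldspurger, \emph{Spectral decomposition and
Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem{Mu} G.~Mui\'c, \emph{Intertwining operators and composition series of
generalized and degenerate principal series for $Sp(4,\R)$}, Glas. Mat. 44
(2009), 349--399.

\bibitem{ST} P.~Sally and M.~Tadi\'c, \emph{Induced representations and
classifications for $GSp(2,F)$ and $Sp(2,F)$}, M\'em. Soc. Math. France 52
(1993), 75--133.

\bibitem{Sh} F.~Shahidi, \emph{A proof of Langlands' conjecture on Plancherel
measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990),
273--330.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on
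Euclidean spaces}, Princeton Univ. Press, 1971.

\end{thebibliography}

\end{document}
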